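\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ld}{\lambda_{\mathrm{disj}}}
\newcommand{\dg}{^{\circ}}
\let\geq\geqslant
\let\leq\leqslant

\title{Width-Approximation by Subtriangles and\\ Line Transversals to Disjoint Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A \emph{line transversal} to a family of disks is a line that meets
  all of them. Eckhoff (1969) and Dol'nikov (1972) conjectured that if
  every three members of a finite family of congruent disks have a
  line transversal, then the whole family has one after each disk is
  enlarged about its center by the golden ratio
  $\tau=(1+\sqrt5)/2$. We prove this for pairwise disjoint disks. The
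  factor $\tau$ is optimal, and is needed only for five disks centered
  at the vertices of a regular pentagon. The best previous bounds for
  disjoint disks were $1.65$, due to Heppes, and $1.645$, due to
  Magazinov.

  The result follows from a theorem on approximation by subpolygons: if
  all sides of a convex polygon have length at least one, and every
  triangle spanned by its vertices has width at most one, then the
  polygon has width at most~$\tau$. The proof is elementary and does
  not use a computer.
\end{abstract}

\section{Introduction}

Let $X$ be a finite set in the plane. The \emph{width} $w(X)$ of $X$ is
the smallest distance between two parallel lines that enclose~$X$. The
closed disks of diameter $\lambda$ centered at the points of $X$ have a
\emph{line transversal} (a line meeting all of them) exactly if
$w(X)\leq\lambda$. A family of disks has \emph{property $T(k)$} if
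every $k$ or fewer of its members have a line transversal.
Danzer~\cite{danzer} showed that a finite family of pairwise disjoint
congruent disks with property $T(5)$ has a line transversal. This fails
for $T(3)$ and $T(4)$, and it fails for every $T(k)$ if the disks may
overlap.

Gr\"unbaum~\cite{grunbaum} asked by how much the members of such a
family must be enlarged to guarantee a transversal. For disks, the
quantity in question is
\[
\lambda(k):=\sup\{\,w(X) \mid X \text{ finite, and } w(Y)\leq 1
\text{ for all } Y\subset X \text{ with } |Y|\leq k\,\}.
\]
We write $\ld(k)$ for the same supremum over families of pairwise
disjoint disks, that is, over sets $X$ in which all distances exceed
one. Danzer's theorem says that $\ld(k)=1$ for $k\geq5$.

Let $\tau=(1+\sqrt5)/2$, and let $R$ be the regular pentagon with
diagonals of length $1/\sin 36\dg$. Any four of its vertices span a
trapezoid of height one, while $R$ itself has width~$\tau$. Its sides
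have length $1.05\ldots$, and so $\ld(3)\geq\ld(4)\geq\tau$.
Jer\'onimo-Castro~\cite{jeronimo} proved that $\lambda(4)=\tau$, which
also gives $\ld(4)=\tau$. For $k=3$, Eckhoff~\cite{eckhoff} in 1969
and Dol'nikov in 1972 (see~\cite{jeronimo,magazinov}) independently
proposed that the pentagon is again the worst case:
\begin{conjecture}
  \label{con:main}
  We have $\lambda(3)=\tau$.
\end{conjecture}
The problem is listed as Conjecture~4.2.25 in the Handbook of Discrete
and Computational Geometry~\cite{handbook}. Eckhoff showed
$\lambda(3)\leq2$, and Jer\'onimo-Castro and
Rold\'an-Pensado~\cite{jr} lowered this to about~$1.79$. The disjoint
case was studied by Heppes~\cite{heppes}, who proved $\ld(3)\leq1.65$.
The best bound known to us for either constant is
$\ld(3)\leq\lambda(3)\leq1.645$. It was obtained by
Magazinov~\cite{magazinov}, by a computer search over the possible
contact points of $X$ with its smallest enclosing ellipse.

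In this paper we prove that $\ld(3)=\tau$, and that $R$ is the only
extremal configuration. This answers the last open case of
Gr\"unbaum's question for disjoint disks. We do not settle
Conjecture~\ref{con:main} for overlapping disks.

We read the problem as one of approximation: how much width must be
lost when a convex polygon is replaced by three of its vertices? Our
proof resembles that of Ahn, Bae, Cheong, and Gudmundsson~\cite{abcg}, who
found the optimal bounds for approximation by $k$ vertices under the
aperture angle and under the Hausdorff distance. They attach to a
hardest polygon a cyclic sequence of \emph{bases}, each with a
\emph{witness} vertex, and use it to show that the polygon has only
$k+1$ vertices. The remaining case is decided by an angle sum and,
for the Hausdorff distance, Jensen's inequality. Their lemmas cannot be
applied here, because they assume that the error at a vertex depends
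only on the diagonal cutting it off, whereas width involves two
opposite parts of the boundary. We place the witness of a
base on the opposite side of the polygon, and the extremal polygon
turns out to have $k+2$ vertices.

In Section~\ref{sec:properties} we study the sequence of bases of a
polygon whose width is at least $\tau$ although all its subtriangles
have width at most one. In Section~\ref{sec:pentagons} we show that
$R$ is the only such polygon with at most five vertices. Neither
section uses disjointness. It enters in Section~\ref{sec:disjoint},
where it rules out six or more vertices.

\section{Preliminaries}
\label{sec:preliminaries}

We write $|pq|$ for the distance between $p$ and $q$, and $[pqr]$ for
twice the area of the triangle~$pqr$. The width of a triangle is its
smallest height, which is the height onto a longest side. So $pqr$ has
width at most one if and only if
\begin{equation}
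  \label{eq:triangle}
  [pqr]\leq\max\{|pq|,|qr|,|rp|\}.
\end{equation}

Let $P$ be a convex $n$-gon. A \emph{subtriangle} of $P$ is a triangle
spanned by three of its vertices. We rotate two parallel supporting
lines counter-clockwise around $P$, as in the method of rotating
calipers~\cite{toussaint}, and record the vertices $a_j$ and $b_j$
about which they turn. This gives a sequence of \emph{pairs}
$(a_j,b_j)$, $j\in\mathbb Z$. The \emph{length} of a pair is
$r_j:=|a_jb_j|$, and $r_j\geq w(P)$.

In \emph{step}~$j$, which leads from $(a_j,b_j)$ to
$(a_{j+1},b_{j+1})$, one entry of the pair moves counter-clockwise
along a side of $P$ and the other entry stays fixed. We call this side
the \emph{base} of the step, and the fixed entry its \emph{witness}.
The witness lies on the supporting line opposite to the base, so its
distance from the line through the base is at least~$w(P)$. If both
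lines reach a side at the same moment, we perform the two steps one
after the other, always taking these two sides in the same order.

A half-turn of the lines consists of $n$ steps. It uses every side once
as a base, and exchanges the two entries:
\begin{equation}
  \label{eq:swap}
  (a_{j+n},b_{j+n})=(b_j,a_j).
\end{equation}
The \emph{angle} $\sigma_j$ of step~$j$ is the angle under which its
base is seen from its witness. In this step the vector $a_j-b_j$ turns
counter-clockwise by~$\sigma_j$. During a half-turn it traverses half
of the boundary of the difference body $P-P$, and therefore
\begin{equation}
  \label{eq:sum}
  \sigma_j+\sigma_{j+1}+\dots+\sigma_{j+n-1}=180\dg .
\end{equation}

We will use the identities $1/\tau+1/\tau^2=1$ and
$\tau\sin36\dg=\cos18\dg$. We also set
\[
\alpha:=\arcsin(1/\tau), \qquad
\omega(r):=\arccos(\tau/r)\quad\text{for } r\geq\tau .
\]
The function $\omega$ is strictly increasing, and the angle $\alpha$
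satisfies
\[
36\dg<\alpha<38.2\dg,\qquad \tau\cos\alpha=\sqrt\tau,\qquad
\tan(\alpha/2)<0.35,\qquad \tau\cos(\alpha/2)>1.52 .
\]

\section{Properties of badly approximable polygons}
\label{sec:properties}

We say that a convex polygon $P$ is \emph{badly approximable} if
$w(P)\geq\tau$ and every subtriangle of $P$ has width at most one. The
pentagon $R$ is an example. Throughout this section, $P$ is a badly
approximable $n$-gon. We first look at a single step.

\begin{lemma}
  \label{lem:step}
  Let $s$ be the length of the base of step~$j$. Then
  \begin{itemize}
  \item[(a)] $\tau s\leq\max\{r_j,r_{j+1}\}$;
  \item[(b)] $\min\{r_j,r_{j+1}\}\cdot\sin\sigma_j\leq1$ and
    $\sigma_j\leq\alpha$;
  \item[(c)] $\sigma_j\leq\omega(r_j)+\omega(r_{j+1})$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The base and the witness span a subtriangle with side lengths $s$,
  $r_j$, and $r_{j+1}$. Its height $h$ onto the base is at least
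  $\tau>1$. The base is thus not a longest side, and in particular
  $\sigma_j<90\dg$. Now \eqref{eq:triangle} gives
  \[
  hs=r_jr_{j+1}\sin\sigma_j\leq\max\{r_j,r_{j+1}\}.
  \]
  Since $h$, $r_j$, and $r_{j+1}$ are all at least $\tau$, this proves
  (a) and~(b). The two sides at the witness make angles
  $\arccos(h/r_j)\leq\omega(r_j)$ and
  $\arccos(h/r_{j+1})\leq\omega(r_{j+1})$ with the height. The angle
  $\sigma_j$ is their sum or their difference, and (c) follows.
\end{proof}

Two steps with a common witness turn no further than a single step can.

\begin{lemma}
  \label{lem:common}
  If steps $j$ and $j+1$ have the same witness, then
  $\sigma_j+\sigma_{j+1}\leq\alpha$.
\end{lemma}
\begin{proof}
  Let $a$ be the witness, and suppose that the other entry moves from
  $p$ to $q$ during the two steps. Then $|ap|,|aq|\geq\tau$, and the
  angle $\sigma:=\angle paq=\sigma_j+\sigma_{j+1}$ is at most
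  $2\alpha<90\dg$ by Lemma~\ref{lem:step}(b).

  Assume that $\sigma>\alpha$. The heights of the triangle $apq$ from
  $p$ and from $q$ are at least $\tau\sin\sigma>1$. The height from $a$
  must then be at most one, so $pq$ is the longest side, $\sigma$ is
  the largest angle, and the triangle is acute. One of its other two
  angles, say the one at $p$, is at least
  $90\dg-\sigma/2\geq90\dg-\alpha$. The height from $a$ is therefore
  at least $|ap|\cos\alpha\geq\sqrt\tau>1$, a contradiction.
\end{proof}

\begin{corollary}
  \label{cor:five}
  We have $n\geq5$. If $n=5$, then the witness of every step is the
  vertex opposite to its base.
\end{corollary}
\begin{proof}
  Since $4\alpha<180\dg$, the first claim follows from \eqref{eq:sum}
  and Lemma~\ref{lem:step}(b). Let $n=5$. If two consecutive steps had
  the same witness, then by Lemma~\ref{lem:common} these two and the
  next three would have total angle at most $4\alpha$, which is
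  impossible. So the two entries move alternately. Consider a step
  with base $v_0v_1$, where the vertices are numbered
  counter-clockwise. In this step and the next four, the entry starting
  at $v_0$ moves three times and arrives at~$v_3$. By~\eqref{eq:swap},
  the other entry started at $v_3$, and so $v_3$ is the witness.
\end{proof}

The angle of a single step may exceed the value $36\dg$ that it has
in~$R$. This cannot happen on average as long as the lengths of the
pairs are monotone.

\begin{lemma}
  \label{lem:monotone}
  Let $\rho_0,\rho_1,\rho_2,\rho_3$ be the lengths of four consecutive
  pairs, read forwards or backwards, and let $\theta_i$ be the angle of
  the step between the pairs of length $\rho_{i-1}$ and~$\rho_i$.
  \begin{itemize}
  \item[(a)] If $\rho_0\leq\rho_1\leq\rho_2$, then
    $\theta_1+\theta_2\leq72\dg$. The inequality is strict if
    $\rho_0<\rho_1$.
  \item[(b)] If $\rho_0\leq\rho_1\leq\rho_2\leq\rho_3$, then
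    $\theta_1+\theta_2+\theta_3\leq108\dg$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $g(t):=\arccos(\tau\sin t)$ for $0\leq t\leq\alpha$, so that
  $g(36\dg)=18\dg$. For $t<\alpha$ we have
  \[
  g'(t)=-\Bigl(1+\frac{\tau^2-1}{1-\tau^2\sin^2t}\Bigr)^{1/2}.
  \]
  This derivative is decreasing and less than $-1$. Hence $g$ is
  concave, and both $g(t)$ and $2g(t)+t$ are decreasing. If
  $\rho_{i-1}\leq\rho_i$, then Lemma~\ref{lem:step}(b) gives
  $\tau\sin\theta_i\leq\tau/\rho_{i-1}$, that is,
  \begin{equation}
    \label{eq:g}
    \omega(\rho_{i-1})\leq g(\theta_i).
  \end{equation}

  To prove (a), we may assume $\theta_1+\theta_2\geq72\dg$. By
  Lemma~\ref{lem:step}(c), \eqref{eq:g}, and Jensen's inequality,
  \[
  \theta_1\leq\omega(\rho_0)+\omega(\rho_1)
  \leq g(\theta_1)+g(\theta_2)
  \leq 2g\Bigl(\frac{\theta_1+\theta_2}{2}\Bigr)\leq36\dg .
  \]
  It follows that $\theta_2\geq36\dg$, and so
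  \[
  \theta_1+\theta_2\leq\omega(\rho_0)+\omega(\rho_1)+\theta_2
  \leq2\omega(\rho_1)+\theta_2\leq2g(\theta_2)+\theta_2\leq72\dg .
  \]
  The second inequality in this chain is strict if $\rho_0<\rho_1$.

  Claim (b) follows from (a) if $\theta_3\leq36\dg$. Otherwise
  \eqref{eq:g} gives
  $\omega(\rho_0)\leq\omega(\rho_1)\leq\omega(\rho_2)\leq
  g(\theta_3)<18\dg$. Then $\theta_1<36\dg$ by
  Lemma~\ref{lem:step}(c), while $\theta_2+\theta_3\leq72\dg$ by~(a).
\end{proof}

Finally, we show that $P$ cannot be very elongated.

\begin{lemma}
  \label{lem:diameter}
  The diameter of $P$ is less than $2.31$.
\end{lemma}
\begin{proof}
  Let $b$ and $c$ be vertices realizing the diameter, and place them on
  the horizontal axis with $b$ to the left of~$c$. For every other
  vertex $v$, the segment $bc$ is a longest side of the triangle $bcv$.
  Thus all vertices lie within distance one of the axis.

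  The direction of the pairs turns by at most $\alpha$ in each step, so
  some pair makes an angle of at most $\alpha/2$ with the vertical. Its
  vertical extent $V$ is at least $\tau\cos(\alpha/2)>1.52$, and so
  $1/V<0.66$. Since $V>1$, one of its vertices, $p$, lies above the
  axis and the other one, $q$, lies below. The segment $pq$ meets the
  axis in a point $o$ of $P$, which must belong to the segment~$bc$.
  After a reflection in the axis and an exchange of $p$ and $q$, if
  necessary, we can write
  \[
  p=o+h_p\,(-t,1),\qquad q=o+h_q\,(t,-1),
  \]
  where $0\leq t<0.35$, $\;0<h_p,h_q\leq1$, and $h_p+h_q=V$.

  Let $x:=|oc|$, so that $[pqc]=Vx$, and suppose that $x\geq1.06$. Then
  \[
  |pq|=V\sqrt{1+t^2}<1.06\,V\leq Vx
  \qquad\text{and}\qquad
  |qc|\leq\sqrt{x^2+1}<\sqrt2\,x<Vx .
  \]
  By~\eqref{eq:triangle} we must have $Vx\leq|pc|$. We have
  $|pc|^2=(x+th_p)^2+h_p^2$, so with $\xi:=h_p/(Vx)$ this implies
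  \[
  1\leq(1/V+t\xi)^2+\xi^2<(0.66+0.35\,\xi)^2+\xi^2 .
  \]
  The right-hand side is increasing in $\xi$, and is less than $0.996$
  for $\xi=0.53$. Hence $\xi>0.53$. This proves the first of the two
  inequalities
  \[
  |oc|<\max\Bigl\{1.06,\ \frac{h_p}{0.53\,V}\Bigr\},\qquad
  |ob|<\max\Bigl\{1.06,\ \frac{h_q}{0.53\,V}\Bigr\},
  \]
  and the second one follows by a half-turn about~$o$. Both maxima are
  less than $0.66/0.53<1.25$. One of $h_p$ and $h_q$ is at most $V/2$,
  and the corresponding maximum is~$1.06$. Therefore
  $|bc|<1.25+1.06=2.31$.
\end{proof}

\section{Pentagons}
\label{sec:pentagons}

For a pentagon, Lemma~\ref{lem:monotone} handles the case in which the
lengths of the pairs rise and fall only once during a half-turn. For
the other case we need an inequality that is tight for four vertices of
a regular pentagon.

\begin{lemma}
  \label{lem:four}
  Any four points $A,B,C,E$ in the plane satisfy
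  \[
  |AC|^2+|BE|^2\leq|BC|^2+|AE|^2+\tau|AB|^2+\frac1\tau|CE|^2 ,
  \]
  and equality implies $|CE|=\tau|AB|$.
\end{lemma}
\begin{proof}
  Expanding the squares gives
  \[
  |AC|^2+|BE|^2-|BC|^2-|AE|^2=2\,\langle A-B,\,E-C\rangle
  \leq 2\,|AB|\,|CE| ,
  \]
  and we have
  $2\,|AB|\,|CE|=\tau|AB|^2+\frac1\tau|CE|^2
  -\frac1\tau\bigl(|CE|-\tau|AB|\bigr)^2$.
\end{proof}

\begin{theorem}
  \label{thm:pentagon}
  A badly approximable polygon with at most five vertices is congruent
  to~$R$.
\end{theorem}
\begin{proof}
  By Corollary~\ref{cor:five} the polygon is a pentagon, and the
  witness of each side is the opposite vertex. The two pairs of a step
  are thus the two diagonals at its witness. Let $d$ be the diameter.
  By Lemma~\ref{lem:step}(a) all sides have length at most $d/\tau$, so
  $d$ is the length of a diagonal. We label the vertices $A,B,C,D,E$ in
  cyclic order such that $|BE|=d$. Up to the direction of traversal,
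  the cyclic sequence of pairs is
  \[
  BE,\quad EC,\quad CA,\quad AD,\quad DB .
  \]
  Exchanging $B$ with $E$ and $C$ with $D$ preserves this description.

  Assume first that $|AC|<|CE|$ and $|AD|<|DB|$. By the symmetry just
  noted, we may suppose that $|AC|\leq|AD|$. Then
  \[
  |AC|<|CE|\leq|EB|
  \qquad\text{and}\qquad
  |CA|\leq|AD|\leq|DB|\leq|BE| .
  \]
  These two chains account for all five steps of a half-turn. By
  Lemma~\ref{lem:monotone} their total angle is less than
  $72\dg+108\dg=180\dg$, which contradicts~\eqref{eq:sum}.

  Using the symmetry again, we may therefore assume $|AC|\geq|CE|$.
  The witness of the side $AE$ is $C$, so Lemma~\ref{lem:step}(a) gives
  $|AE|\leq|AC|/\tau$. We also have $|AB|,|BC|\leq d/\tau$. Inserting
  these bounds in Lemma~\ref{lem:four}, we obtain
  \[
  |AC|^2+d^2\leq
  \frac{d^2}{\tau^2}+\frac{|AC|^2}{\tau^2}+\frac{d^2}{\tau}
  +\frac{|AC|^2}{\tau}=|AC|^2+d^2 .
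  \]
  Equality must hold in every estimate. Hence $|AB|=|BC|=d/\tau$, and
  $|AC|=|CE|=\tau|AB|=d$, and $|AE|=d/\tau$. Together with $|BE|=d$,
  these distances show that $A,B,C,E$ are vertices of a regular
  pentagon $ABCD'E$ with diagonals of length~$d$.

  Let $h$ be the distance of $E$ from the line $BC$. Since $E$ is the
  witness of $BC$ we have $h\geq\tau$, and \eqref{eq:triangle} gives
  $hd/\tau=[BCE]\leq d$. So $h=\tau$, and $ABCD'E$ is congruent to~$R$.

  It remains to locate~$D$. Among the points within distance $d$ of
  both $A$ and $B$ that lie on the same side of the line $AB$ as $C$,
  the point $D'$ is the unique one farthest from this line, at
  distance~$\tau$. The vertex $D$ is such a point, and as the witness
  of $AB$ it has distance at least $\tau$ from the line. Thus $D=D'$.
\end{proof}

\section{Disjoint disks}
\label{sec:disjoint}

We now use disjointness, in the form of a lower bound on the lengths of
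the sides. In the next two lemmas, $P$ is a badly approximable $n$-gon
whose sides all have length at least one, and $d<2.31$ is its diameter.

\begin{lemma}
  \label{lem:six}
  We have $n\leq6$.
\end{lemma}
\begin{proof}
  As in the proof of Lemma~\ref{lem:diameter}, we place a diameter $bc$
  on the horizontal axis, so that $P$ lies within distance one of the
  axis. The vertices $b$ and $c$ split the boundary of $P$ into two
  chains. It suffices to show that each chain has length less than
  four, because it then has at most three sides.

  Let $bv$ be the first side of a chain. Since $|vc|\leq d$, the law of
  cosines gives $\cos\angle vbc\geq|bv|/(2d)>0.2$. The same holds for
  the last side at~$c$. By convexity, every side of the chain makes an
  angle $\theta\in[0,\arccos0.2]$ with the horizontal. On this interval
  we have
  \[
  \cos\theta+\tfrac56\sin\theta\geq1,
  \]
  as the left-hand side is concave and the inequality holds at both
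  endpoints. The length of a side is therefore at most its horizontal
  extent plus $5/6$ of its vertical extent. Along the chain the
  horizontal extents add up to $d$, and the vertical extents add up to
  at most two. The length of the chain is thus at most $d+5/3<4$.
\end{proof}

\begin{lemma}
  \label{lem:odd}
  The number $n$ is odd.
\end{lemma}
\begin{proof}
  We first show that the angle $\sigma$ of any step exceeds $\alpha/2$.
  Let $pq$ be its base and $a$ its witness, with $|ap|\leq|aq|$. Then
  $\beta:=\angle aqp$ is acute, and $\sin\beta\geq\tau/d>0.7$. We drop
  the perpendicular from $p$ onto $aq$. Since $\sigma$ is acute and
  $|pq|\geq1$, we get
  \[
  \tan\sigma=\frac{|pq|\sin\beta}{|aq|-|pq|\cos\beta}
  \geq\frac{\sin\beta}{2.31-\cos\beta}.
  \]
  The last fraction exceeds $0.35$ exactly if
  $\sin\beta+0.35\cos\beta>0.8085$. This is clear for
  $\sin\beta\geq0.81$. Otherwise $\cos\beta>0.58$, and the left-hand
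  side exceeds $0.7+0.2$. Hence $\tan\sigma>0.35>\tan(\alpha/2)$.

  By Lemma~\ref{lem:common}, no two consecutive steps can now have the
  same witness, and so the two entries of the pairs move alternately.
  By~\eqref{eq:swap}, steps $j$ and $j+n$ move different entries. It
  follows that $n$ is odd.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $P$ be a convex polygon whose sides have length at least one. If
  every subtriangle of $P$ has width at most one, then $w(P)\leq\tau$,
  with equality if and only if $P$ is congruent to~$R$.
\end{theorem}
\begin{proof}
  If $w(P)\geq\tau$, then $P$ is badly approximable. By
  Lemmas~\ref{lem:six} and~\ref{lem:odd} it has at most five vertices,
  and by Theorem~\ref{thm:pentagon} it is congruent to~$R$, which has
  width~$\tau$.
\end{proof}

Translated back to disks, this gives our result on transversals. The
disks are even allowed to touch.

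\begin{theorem}
  \label{thm:disks}
  Let $\mathcal F$ be a finite family of disks of diameter one with
  pairwise disjoint interiors and with property $T(3)$. Then the
  concentric disks of diameter $\tau$ have a line transversal. A
  smaller diameter suffices unless $\mathcal F$ consists of exactly
  five disks, centered at the vertices of a congruent copy of~$R$. In
  particular,
  \[
  \ld(3)=\frac{1+\sqrt5}{2}.
  \]
\end{theorem}
\begin{proof}
  Let $X$ be the set of centers. If $w(X)<\tau$ there is nothing to
  prove. Otherwise the convex hull $P$ of $X$ is a polygon that
  satisfies the assumptions of Theorem~\ref{thm:main}, so $w(X)=\tau$
  and $P$ is congruent to~$R$. The circumradius of $R$ is
  $2/\sqrt5<1$, and every point of $R$ lies within this distance of a
  vertex. Hence $X$ contains no points other than the five vertices.
  Conversely, the disks centered at the vertices of $R$ are pairwise
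  disjoint and have property $T(3)$, so the factor $\tau$ cannot be
  improved.
\end{proof}

\section{Conclusions}

With Theorem~\ref{thm:disks} and the results of
Jer\'onimo-Castro~\cite{jeronimo} and Danzer~\cite{danzer}, all of
Gr\"unbaum's constants for disjoint disks are known:
$\ld(3)=\ld(4)=\tau$, and $\ld(k)=1$ for $k\geq5$.

For overlapping disks Conjecture~\ref{con:main} remains open. We used
the lower bound on the side lengths only in Lemmas~\ref{lem:six}
and~\ref{lem:odd}. The convex hull of a counterexample must therefore
have at least six vertices, diameter less than $2.31$, and a side
shorter than one. A very short base spans a thin triangle with its
witness, so Lemma~\ref{lem:step} says little about it. Can one use
diagonals as bases, as Ahn et al.\ do, and recover the reduction to
pentagons without any assumption on the sides?

\end{document}
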